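# Exact rates of convergence to equilibrium for storage processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For storage processes with heavy-tailed input, Brešar, Mijatović and Sandrić determined the total variation distance to equilibrium up to factors $t^{\pm\varepsilon}$. We determine it up to a factor $1+o(1)$, with an explicit formula under regular variation. The formula also holds in near-critical regimes where their drift condition fails. We show that their irreducibility hypotheses hold for every nonzero input, prove lower bounds that need no regularity of the tails, and find exact Wasserstein asymptotics.

## 1. Setting and results

Let $A$ be a driftless subordinator with Lévy measure $\nu\ne0$. Put $\bar\nu(u)=\nu(u,\infty)$ and $m=\int v\,\nu(dv)\le\infty$. The storage process solves
$$X_t=x+A_t-\int_0^t r(X_s)\,ds .$$
Throughout, $r(0)=0$, $r>0$ on $(0,\infty)$, and one of the following holds.

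- **(S1)** $r$ is continuous on $(0,\infty)$, and for each $K$ there is $L$ such that $r(u)+Lu$ is nondecreasing on $[0,K]$.
- **(S2)** $\nu$ is finite, $r$ is left-continuous with finite positive right limits on $(0,\infty)$, and $\int_0^1du/r(u)<\infty$.

These cover both sets of standing assumptions in [1]. Write $P_t(x)$ for the law of $X_t$ under $\mathbb P_x$, and $\|\mu\|=\sup_B|\mu(B)|$. When an invariant probability $\pi$ exists, put
$$\bar\pi(u)=\pi(u,\infty),\qquad d_x(t)=\|P_t(x)-\pi\| .$$

### Previous results

The best general result I know is Theorem 2.2 of Brešar, Mijatović and Sandrić [1], whose lower bounds use the method of [2]. Suppose that $r(u)=u^{\beta+o(1)}$ and $\bar\nu(u)=u^{-\alpha+o(1)}$, with $0<\beta<1<\alpha+\beta$. They obtain
$$d_x(t)=t^{-(\alpha+\beta-1)/(1-\beta)+o(1)},$$
and they give analogous statements for constant and linear release. Their upper bound assumes irreducibility, aperiodicity and petiteness of compact sets. It also assumes a drift condition which implies
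$$\limsup_{u\to\infty}\int_0^\infty\frac{\bar\nu(v)}{r(u+v)}\,dv<1. \tag{1}$$
They leave polynomial lower bounds in Wasserstein distance as an open problem.

Sharper results are known for special models and for related quantities.

- For constant release, Asmussen and Teugels [3] found precise convergence rates for the M/G/1 workload with regularly varying service times. Qu, Blanchet and Glynn [4] found the polynomial Wasserstein exponent for the G/G/1 queue.
- Tails of $\pi$ are studied in [5, 6, 7], and for the dual risk process near criticality in [8].
- Kulik [9] proved exponential ergodicity without regularity of $\nu$, for locally Lipschitz drifts of at least linear growth and noise with a power moment.

### New results

Put
$$R(u)=\int_1^u\frac{dv}{r(v)},\qquad H_0(t)=\int_{\{u:R(u)>t\}}\frac{\bar\nu(u)}{r(u)}\,du .$$

**Theorem 1 (arbitrary $r$ and $\nu$).** The process is irreducible and aperiodic, and compact sets are petite. If $\pi$ exists, then $d_x(t)\to0$ for every $x$, and
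$$1>\bar\pi(u)\ge 1-\exp\Big(-\int_u^\infty\frac{\bar\nu(v)}{r(v)}\,dv\Big),\qquad u>0. \tag{2}$$
Moreover $\rho_x:=\mathbb P_0(X_1\ge x)>0$, and for all $x,t\ge0$ and all integers $n\ge1$,
$$d_x(t)\ge\pi[0,1]\big(1-e^{-H_0(t+n)}\big)-(1-\rho_x)^n. \tag{3}$$

Thus the structural hypotheses of [1, Theorem 2.2(i)] are automatic. The lower bounds need neither the submultiplicativity, the monotonicity nor the auxiliary function used in parts (ii) and (iii) of that theorem.

Now fix any $a>0$ and define
$$\tau=\inf\{t\ge0:X_t\le a\},\qquad Q(t)=\mathbb P_\pi(\tau>t),\qquad \pi_t=\mathbb P_\pi(X_t\in\cdot\,,\ \tau>t).$$
We call $Q$ *subexponential* if $Q>0$ and the sum of two independent variables with tail $Q$ has tail asymptotic to $2Q$.

**Theorem 2 (the exact rate).** Suppose that $\pi$ exists and $Q$ is subexponential. Then, locally uniformly in $x$,
$$d_x(t)\sim Q(t)\qquad\text{and}\qquad \big\|P_t(x)-\pi-\big(Q(t)\pi-\pi_t\big)\big\|=o(Q(t)).$$

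The main theorem computes this rate in terms of the *effective drift*
$$b(u)=r(u)-\int_0^u\bar\nu(v)\,dv .$$

**Theorem 3 (explicit asymptotics).** Suppose that $\bar\nu$ is regularly varying with index $-\alpha$, and that $b$ is eventually positive and regularly varying with index $\beta>-1$. For a fixed large $u_0$ and $u\ge u_0$, put
$$J(u)=\int_u^\infty\frac{\bar\nu(v)}{b(v)}\,dv,\qquad T(u)=\int_{u_0}^u\frac{dv}{b(v)} .$$

**(a)** $\pi$ exists if and only if $J<\infty$, and then $\bar\pi\sim J$.

**(b)** Let $J<\infty$. Suppose that $T(\infty)=\infty$ and that $H=J\circ g$ is regularly varying, where $g=T^{-1}$. Both conditions are automatic if $\beta<1$. Then, for every $x$,
$$d_x(t)\sim H(t)=\int_t^\infty\bar\nu(g(s))\,ds .$$

**(c)** Let $\beta<1$ and $1\le p<\kappa:=\alpha+\beta-1$. Put $\theta=\kappa/(1-\beta)$ and $G(z)=z^{-\kappa}-(1+z^{1-\beta})^{-\theta}$. Then, for every $x$, the Wasserstein distance satisfies
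$$\mathcal W_p(P_t(x),\pi)^p\sim C_p\,g(t)^pH(t),\qquad C_p=\int_0^\infty\big(w^{-1/\kappa}-G^{-1}(w)\big)^p\,dw\in(0,\infty).$$
In particular, $C_1=\int_0^\infty(1+z^{1-\beta})^{-\theta}dz$.

Part (a) overlaps with [5–8], and is proved here because we need it in this generality. The new assertions are (b) and (c).

The table lists instances of (b). In it, $c,\ell>0$, $\gamma>1$ and $\kappa=\alpha+\beta-1>0$.

| Release rate | $\bar\nu(u)\sim$ | $d_x(t)\sim$ |
|---|---|---|
| $r\sim cu^\beta$, $0<\beta<1$ | $\ell u^{-\alpha}$ | $\frac{\ell}{c\kappa}\,(c(1-\beta)t)^{-\kappa/(1-\beta)}$ |
| $r-m\sim cu^\beta$, $-1<\beta\le0$ | $\ell u^{-\alpha}$ | $\frac{\ell}{c\kappa}\,(c(1-\beta)t)^{-\kappa/(1-\beta)}$ |
| $r\sim cu$ | $\ell(\log u)^{-\gamma}$ | $\frac{\ell}{c(\gamma-1)}(ct)^{1-\gamma}$ |
| $r\sim cu^\beta$, $0<\beta<1$ | $\ell u^{\beta-1}(\log u)^{-\gamma}$ | $\frac{\ell}{c(\gamma-1)}\big(\frac{\log t}{1-\beta}\big)^{1-\gamma}$ |

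In the second row with $\beta<0$, the limit in (1) equals $1$, so [1] gives no upper bound. The last row lies on the boundary $\alpha+\beta=1$.

For lighter tails, (3) matches the usual Lyapunov upper bounds.

**Theorem 4.** Let $r$ be nondecreasing and unbounded on $[1,\infty)$, suppose that $\pi$ exists, and fix $x$.

**(a)** $d_x(t)$ decays exponentially if and only if $\int_1^\infty e^{cR(v)}\nu(dv)<\infty$ for some $c>0$.

**(b)** If $-\log\bar\nu(u)\sim cR(u)^\gamma$ with $c>0$ and $0<\gamma<1$, then $-\log d_x(t)\sim ct^\gamma$.

**Proposition 5.** If $\liminf_{u\to\infty}r(u)/u>0$ and $\int_1^\infty v^p\nu(dv)<\infty$ for some $p\ge1$, then $\mathcal W_p(P_t(x),\pi)$ decays exponentially.

The hypotheses of the Wasserstein result [1, Theorem 2.5] imply those of Proposition 5. So its polynomial upper bounds have no matching lower bounds when $\nu\neq0$, which answers the question left open there. Theorem 3(c) gives the exact rate in a regime where the decay really is polynomial.

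We do not compute $Q$ in the case $\beta=-1$, and Theorem 4(b) is sharp only on the logarithmic scale.

## 2. Standard tools

**The paths.** Under (S1), Gronwall's inequality gives uniqueness and comparison of solutions. It also gives $|X_t-X'_t|\le e^{Lt}|X_0-X_0'|$ for two solutions in $[0,K]$ with the same input. For every nondecreasing pure-jump input path, a solution is obtained as the increasing limit of solutions with the small jumps deleted [10]. Under (S2), one solves the differential equation between jumps.

In both cases $X$ is strong Markov, solutions with the same input remain ordered, and
$$R(X_{s+t})\ge R(X_s)-t. \tag{4}$$

Call $f$ *admissible* if it is nondecreasing, constant near $0$ and $C^1$, and the integral below is locally bounded. Under (S2), locally Lipschitz suffices in place of $C^1$. For such $f$, the process $f(X_t)-\int_0^t\mathcal Lf(X_s)ds$ is a local martingale, where
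$$\mathcal Lf(x)=-r(x)f'(x)+\int_0^\infty f'(x+v)\bar\nu(v)\,dv .$$
If $f'$ has compact support, then $f$ and $\mathcal Lf$ are bounded, so
$$\int\mathcal Lf\,d\pi=0. \tag{5}$$

**Lyapunov criteria.** Lemma 1 below supplies the irreducibility, aperiodicity and petiteness that these criteria require. Let $V\ge1$ be admissible, with $\mathcal LV\le-\varphi(V)$ outside a compact set.

- **(L1)** If $\varphi$ is a positive constant, then $\pi$ exists [11, Theorem 4.2].
- **(L2)** If $\varphi(v)=cv$ with $c>0$, then $\int V\,d|P_t(x)-\pi|$ decays exponentially [12, Theorem 5.2].
- **(L3)** If $\varphi$ is positive, increasing, concave and $C^1$, with $\varphi'\to0$, then $d_x(t)=O(1/\varphi(\Phi^{-1}(t)))$, where $\Phi(v)=\int_1^vds/\varphi(s)$ [13, Theorems 3.2 and 3.4].

**Subexponential tails** [14, Chapter 3]. Regularly varying tails, including slowly varying ones, are subexponential. Let $Q$ be subexponential and let $\xi_i\ge0$ be independent.

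- **(E1)** $Q(t+c)\sim Q(t)$ for each $c$.
- **(E2)** If $\mathbb P(\xi_i>t)/Q(t)\to c_i\in[0,\infty)$, then $\mathbb P(\xi_1+\xi_2>t)/Q(t)\to c_1+c_2$.
- **(E3)** (Kesten's bound.) If the $\xi_i$ have a common tail that is $O(Q)$, then for each $\delta>0$ there is $C_\delta$ with $\mathbb P(\xi_1+\dots+\xi_n>t)\le C_\delta(1+\delta)^nQ(t)$ for all $n,t$.

**Regular variation.** We use the uniform convergence theorem, Karamata's theorem and Potter's bounds [15]. We also use the following observation.

**(B)** Let $F\ge0$ be bounded, let $F_0>0$ be nonincreasing and regularly varying, and let $0<\eta<1$. If $F(t)\le CF_0(t)+o(1)F(\eta t)$, then $F=O(F_0)$.

Indeed, the locally bounded function $\phi=F/F_0$ satisfies $\phi(t)\le C+\frac12\phi(\eta t)$ for large $t$, so it is bounded.

## 3. Minorization and coupling: proof of Theorem 1

Smoothing by moving jump times is a known idea; see Kulik [9]. Here it is enough to move one jump and apply the intermediate value theorem.

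**Lemma 1.** There is a compactly supported probability measure $\mu$ with the following property. For all $K,a>0$ and all sufficiently large $t$, there is $\varepsilon\in(0,1)$ such that
$$P_t(x)\ge\varepsilon\mu\quad\text{and}\quad \mathbb P_x(X_t\le a)\ge\varepsilon\qquad\text{for all }x\le K .$$
Also, $\rho_x>0$ for all $x$.

*Proof.* Suppose a solution starts in $[0,K]$ and receives total input at most $\delta$ during $[0,t]$. If $t>(K+\delta)/\inf_{[\delta,K+\delta]}r$, it must visit $[0,\delta]$. Its value at time $t$ is then at most $2\delta$. A driftless subordinator has $\mathbb P(A_t\le\delta)>0$, so the second inequality follows.

Under (S2), the first inequality holds with $\mu=\delta_0$, by considering the event of no jumps.

Choose $w>0$ with $\nu[w,2w]>0$, and assume (S1). Let $A'$ be $A$ with its jumps of size in $[w,2w]$ removed. Let $E$ be the event that $A'_t\le w/4$ and exactly one jump was removed in $[0,t]$. Then $\mathbb P(E)>0$. Given $E$, $A'$ and the size of that jump, its time $s$ is uniform on $[0,t]$. Let $F(s)$ be the resulting value of $X_t$.

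All these solutions stay in $[0,K+3w]$. Let $\bar r<\infty$ be the supremum of $r$ on this interval, and let $L$ be the constant in (S1). The solutions with jump times $s<s'$ agree before $s$, and differ by at most $\bar r(s'-s)$ at time $s'$. Afterwards they have the same input. Hence $F$ is Lipschitz with constant $\bar re^{Lt}$.

Clearly $F(t)\ge w$. For large $t$, the first paragraph, applied with $K+2w$ and $\delta=w/4$, gives $F(0)\le w/2$. So every Borel set $B\subset[w/2,w]$ equals $F(F^{-1}B)$, and Lebesgue measure satisfies $|B|\le\bar re^{Lt}|F^{-1}B|$. Therefore
$$\mathbb P_x(X_t\in B)\ge\frac{\mathbb P(E)}{t\,\bar r\,e^{Lt}}\,|B| .$$
Take $\mu$ uniform on $[w/2,w]$.

For the last claim, under either assumption, take $n\geq 1$ with $nw/2\ge x$. Choose $\eta\in(0,1)$ smaller than each of $R((k+1)w/2)-R(kw/2)$, $1\le k\le n$. With positive probability, $n$ jumps of size at least $w$ occur in $[1-\eta,1]$. By (4) and induction, $X\ge kw/2$ from the $k$th of these jumps until time $1$. ∎

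Lemma 1 shows that $X$ and all its skeleton chains are $\mu$-irreducible, and that compact sets are petite. For the rest of this section and the next, assume that $\pi$ exists. Lemma 1 then gives $\pi[0,a]>0$ for every $a>0$.

Put $\tau_s=\inf\{t\ge0:X_{s+t}\le a\}$.

**Lemma 2.** For $x\le K$ and $s,t\ge0$,
$$\mathbb P_x(\tau_s>t)\le\frac{Q(t)-Q(t+s+1)}{\pi[0,a]\,\rho_K}.$$
In particular, $\tau<\infty$ almost surely from every starting point.

*Proof.* By stationarity, $\mathbb P_\pi(\tau_{s+1}>t)=Q(t)$. Also $\{\tau>t+s+1\}\subset\{X_0>a,\ \tau_{s+1}>t\}$. Monotonicity and the Markov property at time $1$ therefore give
$$Q(t)-Q(t+s+1)\ge\mathbb P_\pi(X_0\le a,\ \tau_{s+1}>t)\ge\pi[0,a]\,\mathbb P_0(\tau_{s+1}>t)\ge\pi[0,a]\,\rho_K\,\mathbb P_x(\tau_s>t).$$
The left side tends to $0$ as $t\to\infty$, because $Q$ is monotone and bounded. ∎

The next proof uses the ordered coupling familiar from Lund, Meyn and Tweedie [16], but needs no atom at $0$.

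**Lemma 3.** There is a finite random variable $S\ge0$, independent of $X$, such that for all initial laws $\lambda,\lambda'$,
$$\|\lambda P_t-\lambda'P_t\|\le\mathbb P_\lambda(\tau+S>t)+\mathbb P_{\lambda'}(\tau+S>t). \tag{6}$$
If $Q$ is subexponential, then $\mathbb P(S>t)=o(Q(t))$.

*Proof.* Let $D(t)=\sup_{x,y\le a}\|P_t(x)-P_t(y)\|$ for $t\ge0$, and $D(t)=1$ for $t<0$. This function is nonincreasing. Run two solutions with the same input. When the upper one enters $[0,a]$, both are in $[0,a]$. The strong Markov property gives
$$\|P_t(x)-P_t(y)\|\le\mathbb E_{x\vee y}D(t-\tau),\qquad x,y\ge0. \tag{7}$$

By Lemma 1, there are $t_0$, $\varepsilon\in(0,1)$ and probability measures $\mu_x$ with $P_{t_0}(x)=\varepsilon\mu+(1-\varepsilon)\mu_x$ for $x\le a$. Define $\xi\ge t_0$ by
$$\mathbb P(\xi>t_0+s)=\min\Big\{1,\ \frac{2}{1-\varepsilon}\,\mathbb P_a(\tau_{t_0}>s)\Big\},\qquad s\ge0 .$$
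It is finite by Lemma 2.

Let $x,y\le a$, and start the process from the maximum of independent samples from $\mu_x$ and $\mu_y$. Since $\mu_x\le P_{t_0}(x)/(1-\varepsilon)$, and likewise for $y$, the variable $t_0+\tau$ is stochastically dominated by $\xi$. Cancelling the common part $\varepsilon\mu$ and applying (7), we get
$$D(t)\le(1-\varepsilon)\,\mathbb E D(t-\xi),\qquad t\ge t_0. \tag{8}$$

Let $S=t_0+\xi_1+\dots+\xi_N$. Here the $\xi_i$ are independent copies of $\xi$, and $N$ is independent of them with $\mathbb P(N=n)=\varepsilon(1-\varepsilon)^n$ for $n\ge0$. The function $\bar S(t)=\mathbb P(S>t)$ equals $1$ for $t<t_0$ and satisfies (8) with equality. Hence
$$\sup(D-\bar S)^+\le(1-\varepsilon)\sup(D-\bar S)^+,$$
so $D\le\bar S$. Integrating (7) against $\lambda\otimes\lambda'$ proves (6).

If $Q$ is subexponential, Lemma 2 and (E1) give $\mathbb P(\xi>t)=o(Q(t))$. By (E2), the same holds for each $t_0+\xi_1+\dots+\xi_n$. By (E3) and dominated convergence, it holds for $S$. ∎

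**Proof of Theorem 1.** Lemmas 2 and 3 give $d_x(t)\to0$. It remains to prove (2) and (3).

Apply (5) with $f'$ an arbitrary nonnegative function in $C_c(0,\infty)$. This gives the classical level-crossing equation [10]: on $(0,\infty)$, the measure $\pi$ has density
$$\frac1{r(u)}\int_{[0,u)}\bar\nu(u-y)\,\pi(dy)\ \ge\ \frac{\bar\nu(u)}{r(u)}\,\pi[0,u].$$
Integrating the logarithmic derivative of $\pi[0,u]>0$ proves (2).

The function $f_t(y)=\mathbb P_y(X_t\le1)$ is nonincreasing in $y$. By (4), it vanishes when $R(y)>t$. Since $\int f_t\,d\pi=\pi[0,1]$, we have $f_t(0)\ge\pi[0,1]$. By (2),
$$\Gamma(t):=f_t(0)-\pi[0,1]=\int\big(f_t(0)-f_t(y)\big)\pi(dy)\ge\pi[0,1]\big(1-e^{-H_0(t)}\big).$$
On the other hand,
$$f_{s+1}(0)=\mathbb E_0f_s(X_1)\le(1-\rho_x)f_s(0)+\rho_xf_s(x).$$
As $d_x$ is nonincreasing, this gives $\Gamma(s+1)\le(1-\rho_x)\Gamma(s)+\rho_xd_x(t)$ for all $s\ge t$. Iterating, $\Gamma(t+n)\le(1-\rho_x)^n+d_x(t)$, which proves (3). ∎

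## 4. Proof of Theorem 2

Theorem 2 is an analogue of the heavy-tailed remainder expansions in renewal theory; see Frenk [17]. We prove it by coupling. Fix $K\ge a$. All estimates below are uniform in $x\le K$.

**Upper bound.** By Lemma 2 and (E1), $\mathbb P_K(\tau>t)=o(Q(t))$. Apply (6) to $\delta_x$ and $\pi$, and use (E2):
$$d_x(t)\le(1+o(1))Q(t). \tag{9}$$
In particular, there is $C$ such that $d_y(t)\le CQ(t)$ for all $t\ge0$ and $y\le K$.

**Bounded time shifts are negligible.** For each fixed $M$,
$$\sup_{x,y\le K,\ 0\le s\le M}\|P_t(x)-P_{t-s}(y)\|=o(Q(t)). \tag{10}$$
To see this, apply (6) at time $t-M$ to the laws $P_M(x)$ and $P_{M-s}(y)$. By Lemma 2 and (E1), under all these initial laws $\tau$ is stochastically dominated by a single variable with tail $o(Q)$. Now (E2) and (E1) give (10).

**The expansion.** Stationarity and the strong Markov property give
$$\pi=\pi_t+\mathbb E_\pi[P_{t-\tau}(X_\tau);\ \tau\le t].$$
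Use (10) on $\{\tau\le M\}$. On $\{M<\tau\le t\}$, use the bound $\|P_{t-\tau}(X_\tau)-P_t(x)\|\le2CQ(t-\tau)$. This yields
$$\big\|\pi-\pi_t-(1-Q(t))P_t(x)\big\|\le o(Q(t))+2C\,\mathbb E_\pi[Q(t-\tau);\ M<\tau\le t]. \tag{11}$$
Let $\tau'$ be an independent copy of $\tau$. The last expectation equals
$$\mathbb P_\pi(\tau+\tau'>t)-Q(t)-\mathbb E_\pi[Q(t-\tau);\ \tau\le M].$$
Divided by $Q(t)$, it tends to $2-1-(1-Q(M))=Q(M)$. Letting $M\to\infty$ shows that the left side of (11) is $o(Q(t))$. Since $\|Q(t)P_t(x)-Q(t)\pi\|=o(Q(t))$, the stated expansion follows.

**Lower bound.** Fix $K'$. By Lemma 1, there are $c,\varepsilon>0$ with
$$\varepsilon\,\pi_t[0,K']\le Q(t)-Q(t+c)=o(Q(t)).$$
Evaluating the expansion on $[0,K']$ gives $d_x(t)\ge(\pi[0,K']+o(1))Q(t)$. Let $K'\to\infty$ and combine with (9). ∎

## 5. Proof of Theorem 3

Put $\Sigma(x)=\int_0^xv\bar\nu(v)\,dv$, and note that $\Sigma(x)\ge x^2\bar\nu(x)/2$. The definition of $b$ gives
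$$\mathcal Lf(x)=-b(x)f'(x)+\int_0^x\big[f'(x+v)-f'(x)\big]\bar\nu(v)\,dv+\int_x^\infty f'(x+v)\bar\nu(v)\,dv. \tag{12}$$

### Step 1. If $\pi$ exists, then $J<\infty$ and $\bar\pi\sim J$

Fix $\delta\in(0,1)$. Choose a $C^1$ function $k\ge0$, supported in $[1,1+\delta]$, with $\int k(z)\,dz/z=1$. Let $h(z)=z^{-\beta}k(z)$. We apply (5) with $f'(x)=h(x/u)$ and let $u\to\infty$. There are three ranges of $x$.

- For $x>2u$, we have $\mathcal Lf(x)=0$.
- For $u/2<x\le2u$, the first integral in (12) is at most $\|h'\|_\infty\Sigma(2u)/u$ in modulus. The second is at most $u\bar\nu(x)\|h\|_1$. Hence $\mathcal Lf(x)=-b(x)h(x/u)+O(\Sigma(2u)/u)$.
- For $x\le u/2$, we have $\mathcal Lf(x)=\int h(y/u)\bar\nu(y-x)\,dy$. Its ratio to $\int h(y/u)\bar\nu(y)\,dy$ is uniformly bounded, and tends to $1$ for each fixed $x$.

Write $\omega(u)=\pi(u/2,2u]$, so $\omega(u)\to0$. By (5) and dominated convergence,
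$$\int b(x)h(x/u)\,\pi(dx)=(1+o(1))\int h(y/u)\bar\nu(y)\,dy+O\big(\Sigma(2u)/u\big)\,\omega(u).$$

The integral on the right has order $u\bar\nu(u)$. If $\alpha<2$, then $\Sigma(2u)=O(u^2\bar\nu(u))$, so the last term is absorbed in the factor $1+o(1)$. If $\alpha\ge2$, then $\Sigma(u)=u^{o(1)}$, so the last term is $o(b(u))\omega(u)$ because $\beta>-1$. In either case, dividing by $b(u)$ and using uniform convergence gives
$$\int k(x/u)\,\pi(dx)=(1+o(1))\int k(y/u)\frac{\bar\nu(y)}{b(y)}\,dy+o(1)\,\omega(u). \tag{13}$$

Integrate (13) against $du/u$ over $(U,\infty)$, using
$$\mathbf 1_{\{x>(1+\delta)U\}}\le\int_U^\infty k(x/u)\frac{du}u\le\mathbf 1_{\{x>U\}},\qquad \int_U^\infty\omega(u)\frac{du}u\le\bar\pi(U/2)\log4 .$$
As $U\to\infty$, we obtain
$$J((1+\delta)U)\le(1+o(1))\,\bar\pi(U)+o(1)\,\bar\pi(U/2),$$
$$\bar\pi((1+\delta)U)\le(1+o(1))\,J(U)+o(1)\,\bar\pi(U/2).$$
The first inequality shows that $J$ is finite, and hence regularly varying. The second, with (B), shows that $\bar\pi=O(J)$. Both error terms are therefore $o(J(U))$. Letting $\delta\downarrow0$ gives $\bar\pi\sim J$.

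### Step 2. If $J<\infty$, then $\pi$ exists

Integrating over $[u,2u]$ shows that $u\bar\nu(u)/b(u)=O(J(u))\to0$. Since $\beta>-1$, Karamata's theorem gives
$$\Sigma(u)=o(ub(u)). \tag{14}$$
By the smooth variation theorem [15, Theorem 1.8.2], there is a smooth $\tilde b\sim b$ with $u\tilde b'(u)/\tilde b(u)\to\beta$.

Let $V$ be smooth and nondecreasing, equal to $1$ near $0$, with $V'=1/\tilde b$ for large arguments. It is admissible because $J<\infty$. Also $V''(y)=O(1/(yb(y)))$, and $V'(x+v)=O(1/b(v))$ uniformly in $v\ge x$ for large $x$. By (12) and (14),
$$\mathcal LV(x)=-\frac{b(x)}{\tilde b(x)}+O\Big(\frac{\Sigma(x)}{xb(x)}\Big)+O(J(x))\longrightarrow-1. \tag{15}$$
Now (L1) gives the existence of $\pi$. This proves (a).

### Step 3. A law of large numbers for $\tau$

Assume the hypotheses of (b), so that $V\sim T$. Choose $a$ so large that $\mathcal LV\le-1/2$ on $[a,\infty)$. Then $\mathbb E_x\tau\le2V(x)$. We claim that
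$$\tau/T(x)\to1\quad\text{in }\mathbb P_x\text{-probability as }x\to\infty. \tag{16}$$

Write $\Delta(y,v)=V(y+v)-V(y)$. Integrating $V'$ over $[y/2,y]$ gives $y/b(y)=O(V(y))$. Hence, by (14),
$$\int_{(0,y]}\Delta(y,v)^2\,\nu(dv)=O\big(\Sigma(y)/b(y)^2\big)=o(V(y)).$$
Also,
$$\int_{(y,\infty)}\Delta(y,v)\,\nu(dv)=\Delta(y,y)\bar\nu(y)+\int_y^\infty V'(y+v)\bar\nu(v)\,dv=O(J(y))=o(1).$$

Fix $\delta\in(0,1)$ and $0<\varepsilon<\delta/8$. Choose $a'\ge a$ such that, for $y\ge a'$, these two integrals are at most $\varepsilon V(y)$ and $\varepsilon$ respectively, and $|\mathcal LV(y)+1|\le\varepsilon$. Let $\sigma\le\tau$ be the entrance time into $[0,a']$.

The process $V(X_{t\wedge\sigma})+(1-\varepsilon)(t\wedge\sigma)$ is a nonnegative supermartingale. Therefore $\mathbb E_xV(X_{t\wedge\sigma})\le V(x)$ and
$$\mathbb E_x\tau\le V(x)/(1-\varepsilon)+2V(a').$$
Since $\varepsilon$ is arbitrary,
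$$\limsup_{x\to\infty}\mathbb E_x\tau/V(x)\le1. \tag{17}$$

Let $N$ be the compensated sum, stopped at $\sigma$, of those jumps of $V(X)$ caused by input jumps $v\le X_{s-}$. The other jumps are nonnegative, and before $\sigma$ their compensator grows at rate at most $\varepsilon$. Thus
$$V(X_{t\wedge\sigma})\ge V(x)-(1+2\varepsilon)t+N_t,\qquad \mathbb E_xN_t^2\le\varepsilon\,t\,V(x).$$
Take $t=(1-\delta)V(x)$. For large $x$, the event $\{\sigma\le t\}$ forces $N_t\le-\delta V(x)/2$. By Chebyshev's inequality, its probability is at most $4\varepsilon/\delta^2$.

Since $\varepsilon$ is arbitrary, $\mathbb P_x(\tau\le(1-\delta)V(x))\to0$ for every $\delta$. So $\mathbb E_x(1-\tau/V(x))^+\to0$. Together with (17), this gives $\mathbb E_x|\tau/V(x)-1|\to0$, which proves (16).

### Step 4. Proof of (b)

By (a), $\bar\pi(g(t))\sim H(t)$. Fix $\delta\in(0,1/2)$. Monotonicity and (16) give
$$Q(t)\ge\bar\pi\big(g((1+\delta)t)\big)\,\mathbb P_{g((1+\delta)t)}(\tau>t)\sim H((1+\delta)t).$$

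For the upper bound, note that $\pi_{\delta t}\le\pi$ and that $\pi_{\delta t}$ has total mass $Q(\delta t)$. Splitting the following integral at $y=g((1-2\delta)t)$ and using (16), we get
$$Q(t)=\int\pi_{\delta t}(dy)\,\mathbb P_y(\tau>(1-\delta)t)\le\bar\pi\big(g((1-2\delta)t)\big)+o(1)\,Q(\delta t).$$
By (B), $Q=O(H)$, so the last term is $o(H(t))$. Letting $\delta\downarrow0$ gives $Q\sim H$.

In particular $Q$ is subexponential, and Theorem 2 yields $d_x(t)\sim H(t)$. The integral formula for $H$ follows from the substitution $v=g(s)$.

If $\beta<1$, Karamata's theorem shows that $T$ and $J$ are regularly varying with indices $1-\beta$ and $-\kappa$, where $\kappa=\alpha+\beta-1\geq0$. Then $g$ and $H$ are regularly varying with indices $1/(1-\beta)$ and $-\kappa/(1-\beta)$. So the extra hypotheses in (b) hold automatically.

### Step 5. Proof of (c)

We first find the tail of $P_t(x)$ on the scale $g(t)$. The Markov property gives
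$$Q(t+st)=\int\pi_t(dy)\,\mathbb P_y(\tau>st).$$
For $0<s_1<s<s_2$, monotonicity and (16) therefore give
$$Q(t+s_2t)-o(Q(t))\le\pi_t(g(st),\infty)\le(1+o(1))\,Q(t+s_1t).$$
Hence $\pi_t(g(st),\infty)/H(t)\to(1+s)^{-\theta}$. Since $g(st)\sim s^{1/(1-\beta)}g(t)$, part (a) and the expansion in Theorem 2 give, for every $z>0$,
$$\frac{\bar\pi(zg(t))}{H(t)}\to z^{-\kappa},\qquad\frac{\mathbb P_x(X_t>zg(t))}{H(t)}\to G(z). \tag{18}$$
With $s=z^{1-\beta}$ we have $G(z)=s^{-\theta}-(1+s)^{-\theta}$. Thus $G$ decreases strictly and continuously from $\infty$ to $0$.

Let $q(w)=\inf\{y\geq0:\bar\pi(y)\le w\}$, and define $q_t$ in the same way from $P_t(x)$. The quantile coupling is optimal on the line, so
$$I(t):=\frac{\mathcal W_p(P_t(x),\pi)^p}{g(t)^pH(t)}=\int_0^{1/H(t)}\Big|\frac{q(wH(t))}{g(t)}-\frac{q_t(wH(t))}{g(t)}\Big|^p\,dw .$$
By (18), the two ratios converge pointwise to $w^{-1/\kappa}$ and $G^{-1}(w)$. Fix $M>0$ and split the integral at $M$.

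*The range $w\le M$.* Let $c=\pi[x,\infty)>0$. Stationarity and monotonicity give $\bar\pi(y)\ge c\,\mathbb P_x(X_t>y)$, so $q_t(w)\le q(cw)$. The function $q$ is regularly varying at $0$ with index $-1/\kappa$, and $q(H(t))\sim g(t)$.

Choose $\kappa'\in(p,\kappa)$. For large $t$, Potter's bounds dominate both ratios on $(0,M]$ by a constant times $w^{-1/\kappa'}$. So this part of the integral converges to
$$I_M:=\int_0^M\big(w^{-1/\kappa}-G^{-1}(w)\big)^p\,dw<\infty .$$

*The range $w>M$.* For large $t$, both quantiles are at most $y_t=2M^{-1/\kappa}g(t)$ on this range. Hence
$$\int_{MH(t)}^1|q-q_t|^p\,dw\le\int_0^1|q\wedge y_t-q_t\wedge y_t|^p\,dw\le y_t^p\,d_x(t).$$
For the last inequality, the middle term is the optimal transport cost between the two laws truncated at $y_t$, and a maximal coupling costs at most $y_t^pd_x(t)$.

Using (b), we conclude that
$$I_M\le\liminf_{t\to\infty} I(t)\le\limsup_{t\to\infty} I(t)\le I_M+2^pM^{-p/\kappa}.$$
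Letting $M\to\infty$ shows that $I(t)\to C_p<\infty$. The constant is positive because $G(z)<z^{-\kappa}$. For $p=1$ it is the area between the graphs of $z^{-\kappa}$ and $G$, which gives the stated formula. ∎

## 6. Proofs of Theorem 4 and Proposition 5

**Proof of Theorem 4.** We start with the lower bounds. By (2), $H_0$ is finite.

If $d_x$ decays exponentially, then (3) with $n=\lceil t\rceil$ shows that $H_0$ does too. Hence, for small $c>0$,
$$\frac1c\int_1^\infty\big(e^{cR(v)}-1\big)\nu(dv)=\int_1^\infty e^{cR(u)}\frac{\bar\nu(u)}{r(u)}\,du<\infty. \tag{19}$$

In case (b), necessarily $R(\infty)=\infty$, and $H_0(t)=\int_t^\infty\bar\nu(R^{-1}(s))\,ds$. Thus $-\log H_0(t)\sim ct^\gamma$. Taking $n=\lceil t^{(1+\gamma)/2}\rceil$ in (3) gives
$$d_x(t)\ge\exp\big(-(c+o(1))t^\gamma\big).$$

For the upper bounds we use Lyapunov functions of the form used in [1, 11]. Let $\psi(t)=\exp(\lambda(1+t)^\gamma)$. In case (a), take $\gamma=1$ and $\lambda=c$. In case (b), take any $\lambda\in(0,c)$. In both cases
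$$\int_1^\infty\psi(R(u))\frac{\bar\nu(u)}{r(u)}\,du<\infty,$$
where for (a) we use the identity in (19).

Put $\Psi(t)=1+\int_0^t\psi$, and take $V=\Psi\circ R$ on $[2,\infty)$, extended to an admissible function $V\ge1$. The function $\psi$ is increasing and submultiplicative. Monotonicity of $r$ gives $R(y+v)\le R(y)+R(1+v)$ for $y\ge1$. So, for $y\ge2$,
$$\mathcal LV(y)\le\psi(R(y))\Big[-1+\int_0^\infty\frac{\psi(R(1+v))\,\bar\nu(v)}{r(y+v)}\,dv\Big].$$
We have $r(y+v)\ge r(1\vee v)$, and $R(1+v)\le R(v)+1/r(1)$ for $v\ge1$. Since $r$ is unbounded, the integral tends to $0$ as $y\to\infty$, by dominated convergence.

Thus, for each $\varepsilon\in(0,1)$, we have $\mathcal LV\le-\varphi(V)$ outside a compact set, where $\varphi=(1-\varepsilon)\,\psi\circ\Psi^{-1}$.

If $\gamma=1$, then $\varphi(v)\ge c'v$ for some $c'>0$, and (L2) completes (a).

If $\gamma<1$, then $\varphi'=(1-\varepsilon)(\psi'/\psi)\circ\Psi^{-1}$ decreases to $0$, and
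$$\varphi(\Phi^{-1}(t))=(1-\varepsilon)\,\psi((1-\varepsilon)t).$$
Apply (L3), and let $\varepsilon\downarrow0$ and $\lambda\uparrow c$. This completes (b). ∎

**Proof of Proposition 5.** Take an admissible $V\ge1$ with $V(u)=u^p$ for $u\ge2$. For large $u$,
$$\mathcal LV(u)\le-pu^{p-1}r(u)+C(1+u^{p-1})\le-cV(u)$$
for some $c>0$. By (L1) and (L2), $\pi$ exists and $\int V\,d|P_t(x)-\pi|$ decays exponentially. The result follows from the inequality
$$\mathcal W_p(\lambda,\lambda')^p\le2^{p-1}\int u^p\,|\lambda-\lambda'|(du),$$
which is [18, Theorem 6.15]. ∎
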